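\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\vf}{\varphi}
\newcommand{\PD}{\partial}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\tn}{T\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Range of integral moment transforms]{A short proof of the range description and injectivity of integral moment transforms in $\Rn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

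\begin{abstract}
We give a short, self-contained proof of the theorem of Mishra and Sahoo that describes the range of the first $(k+1)$ integral moment transforms of symmetric $m$-tensor fields in $\Rn$, $n\ge3$, by John's equations. The proof is an induction on the number of John operators, driven by Euler's identity and the Poincar\'e lemma. It assumes no earlier range theorem, for tensor fields or for functions. The same method describes the kernel, with a potential in the Schwartz class and for all $n\ge 2$. Injectivity on $(k+1)$-solenoidal fields follows at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\Sc(S^m)$ be the space of symmetric $m$-tensor fields on $\Rn$ whose components are Schwartz functions. We identify such a field with the function
\[
f(x,\xi)=f_{i_1\dots i_m}(x)\,\xi^{i_1}\cdots\xi^{i_m},
\]
a homogeneous polynomial of degree $m$ in $\xi$. Repeated indices are summed. Oriented lines correspond to the points of
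\[
\tn=\{(x,\xi)\in\Rn\times\Rn : |\xi|=1,\ \ip{x}{\xi}=0\}.
\]
The integral moment transforms of $f\in\Sc(S^m)$ are the functions
\begin{equation}\label{eq:I}
I^qf(x,\xi)=\int_{-\infty}^{\infty}t^q f(x+t\xi,\xi)\,dt,\qquad q=0,1,\dots,
\end{equation}
on $\tn$, and we write $\Ic^kf=(I^0f,\dots,I^kf)$.

The moment transforms go back to Sharafutdinov, who showed that $\Ic^m$ is injective on $m$-tensor fields; see \cite{Sh} and, for an inversion procedure, \cite{KMSS1}. For $n\ge3$ the range is governed by the John operators
\begin{equation}\label{eq:John}
J_{ij}=\frac{\PD^2}{\PD x^i\PD\xi^j}-\frac{\PD^2}{\PD x^j\PD\xi^i},\qquad 1\le i,j\le n.
\end{equation}
The range of $I^0$ on functions was found by John \cite{John} for $n=3$; for general $n$ see Helgason \cite[Chapter I, \S6]{He} and Gonzalez \cite{Go}. Sharafutdinov \cite[Theorem 2.10.1]{Sh} treated $I^0$ on tensor fields, and that result was later carried over to Sobolev spaces \cite{KS}. Krishnan, Manna, Sahoo and Sharafutdinov \cite{KMSS2} obtained the range of $\Ic^m$ from the scalar theorem. Mishra and Sahoo \cite{MS} then settled the intermediate cases $0<k<m$. They also described the kernel of $\Ic^k$, under a restriction on $n$, by means of a generalized Helmholtz decomposition. The kernel and the decomposition were studied further in \cite{MS2,KMS}.

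The proof of the range theorem in \cite{MS} takes Sharafutdinov's theorem as given, together with several lemmas of \cite{KMSS2}. It builds the field in the form $\sum_{\ell}\dd^\ell g_\ell$, where $\dd$ is the symmetrized derivative. Finding $g_\ell$ by Sharafutdinov's theorem requires equations with $m-\ell+1$ John operators, whereas the hypothesis provides equations with $m+1$. Most of the work in \cite{MS} goes into closing this gap, through a family of symmetrized differential expressions of order $\ell$.

We keep the form $\sum_\ell\dd^\ell g_\ell$ and replace the rest. Lemma \ref{lem:main} is a version of Sharafutdinov's theorem in which the number of John operators is arbitrary and unrelated to the rank, so the gap does not arise. In this form the theorem also has a short proof, by induction on that number. If every $J_{ij}\psi$ is a ray transform, then so is every $\PD\psi/\PD x^i$ by Euler's identity, and then so is $\psi$ by the Poincar\'e lemma. Only rank zero needs a separate argument, which we include. The range theorem (Theorem \ref{th:range}) is thus proved from calculus and basic properties of the Fourier transform. On the way we obtain the kernel and injectivity theorems of \cite{MS}, with no decomposition theorem.

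Several ingredients are known. The proof of necessity and the relation \eqref{eq:ladder} are in \cite{KMSS2}. The contraction \eqref{eq:Euler} of a John operator with $\xi$ was used in \cite{MS2} to study the kernel. Lemma \ref{lem:Poincare} is standard, and Lemma \ref{lem:scalar} follows the classical Fourier approach of \cite{Go,He}. For compactly supported fields, Lemma \ref{lem:kernel} is contained in \cite[Theorem 2.2.1]{Sh}. Deducing facts about $\dd$ from the de Rham complex is a familiar idea in elasticity \cite{Ea}. Our contribution is the pair of inductions in Lemmas \ref{lem:kernel} and \ref{lem:main}.

Section \ref{sec:def} fixes notation and collects the elementary tools. Section \ref{sec:dec} reproves the decomposition theorem of \cite{MS}; it is included for completeness and is not used afterwards. Section \ref{sec:ker} treats the kernel and injectivity, and Section \ref{sec:range} treats the range.

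\section{Definitions and notation}\label{sec:def}

Functions are complex valued; for real data, take real parts of the fields constructed. We write $\PD_i=\PD/\PD x^i$. Tensor fields of negative rank are zero by convention:
\[
\Sc(S^p)=\{0\}\quad\text{for } p<0 .
\]

\subsection{Some differential operators}
Under our identification the symmetrized derivative is
\[
\dd=\xi^j\PD_j:\Sc(S^p)\to\Sc(S^{p+1}),
\]
and we let $\dd$ act on any smooth function of $(x,\xi)$ by this formula. It is injective on $\Sc(S^p)$: if $\dd v=0$ and $\xi\neq0$, then $v(x+t\xi,\xi)$ is constant in $t$ and tends to zero. The divergence $(\delta f)_{i_1\dots i_{p-1}}=\PD_jf_{i_1\dots i_{p-1}j}$ is the formal $L^2$ adjoint of $-\dd$.

The John operators map $\Sc(S^p)$ to $\Sc(S^{p-1})$. Since $\PD_{\xi^j}\dd-\dd\,\PD_{\xi^j}=\PD_j$, they commute with $\dd$. If $u$ is smooth and positively homogeneous of degree $\lambda$ in $\xi$, Euler's identity $\xi^j\PD_{\xi^j}u=\lambda u$ gives
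\begin{equation}\label{eq:Euler}
\xi^jJ_{ij}u=\lambda\,\PD_iu-\dd\,\PD_{\xi^i}u=(\lambda+1)\,\PD_iu-\PD_{\xi^i}\dd u .
\end{equation}

Let $D$ denote the exterior derivative in $x$. We need the Poincar\'e lemma for Schwartz forms. The proof is the usual one for compact supports \cite[\S4]{BT}.

\begin{lemma}\label{lem:Poincare}
Let $0\le r<\nu$, and let $\omega$ be a closed $r$-form on $\Rb^\nu$ with Schwartz coefficients. Then $\omega=D\theta$ for an $(r-1)$-form $\theta$ with Schwartz coefficients. For $r=0$ this means $\omega=0$.
\end{lemma}

\begin{proof}
We use induction on $r$. A constant Schwartz function vanishes, so let $r\ge1$. Write $x=(x',s)$ and $\omega=ds\wedge\alpha+\beta$, with $\alpha,\beta$ free of $ds$, and let $D'$ be the exterior derivative in $x'$. Closedness gives $D'\alpha=\PD_s\beta$. Hence $a(x')=\int_\Rb\alpha(x',t)\,dt$ is a closed Schwartz $(r-1)$-form on $\Rb^{\nu-1}$, and by induction $a=D'b$ with $b$ Schwartz. Fix $\rho\in C_c^\infty(\Rb)$ of integral one and put
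\[
\gamma(x',s)=\int_{-\infty}^s\big(\alpha(x',t)-\rho(t)a(x')\big)\,dt .
\]
This form is Schwartz because the integral over all of $\Rb$ is zero. Also $D'\gamma=\beta$. Therefore
\[
D(\gamma-\rho\,ds\wedge b)=ds\wedge(\alpha-\rho a)+\beta+\rho\,ds\wedge a=\omega.\qedhere
\]
\end{proof}

Let $\Omega^r(S^p)$ be the space of $r$-forms in $x\in\Rn$ with coefficients in $\Sc(S^p)$. Lemma \ref{lem:Poincare} applies to these forms, one monomial in $\xi$ at a time. The operator $\dd$ acts on their coefficients; it remains injective and commutes with $D$.

\subsection{Some properties of the moment transforms}
Let $J^qf(x,\xi)$ denote the integral \eqref{eq:I} for arbitrary $x\in\Rn$ and $\xi\neq0$. Clearly $J^q$ commutes with $\PD_i$ and with multiplication by $\xi^j$. Moreover,
\begin{equation}\label{eq:commute}
J_{ij}J^qf=J^qJ_{ij}f,\qquad J^0\dd f=0,\qquad J^q\dd f=-qJ^{q-1}f\quad(q\ge1).
\end{equation}
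The first identity follows from $\PD_{\xi^j}J^qf=J^q\PD_{\xi^j}f+J^{q+1}\PD_jf$, and the other two from integration by parts. Put
\[
\pi(x,\xi)=\Big(x-\frac{\ip{x}{\xi}}{|\xi|^2}\,\xi,\ \frac{\xi}{|\xi|}\Big)\in\tn .
\]
For $f\in\Sc(S^m)$, the substitution $t=(s|\xi|-\ip{x}{\xi})/|\xi|^2$ gives
\begin{equation}\label{eq:JI}
J^\ell f=|\xi|^{m-2\ell-1}\sum_{r=0}^\ell(-1)^{\ell-r}\binom{\ell}{r}|\xi|^r\ip{x}{\xi}^{\ell-r}\,(I^rf)\circ\pi .
\end{equation}

The Schwartz space $\Sc(\tn)$ consists of the smooth functions $\vf$ such that all partial derivatives of $\vf\circ\pi$, of every order $\geq 0$, decay rapidly on $\tn$ as $|x|\to\infty$. It contains each $I^qf$ and is preserved by the Fourier transform
\[
\widehat\vf(y,\xi)=\int_{\xi^\perp}e^{-\I\ip{x}{y}}\vf(x,\xi)\,dx,\qquad (y,\xi)\in\tn .
\]
For a scalar function $f\in\Sc(\Rn)$, Fubini's theorem gives
\begin{equation}\label{eq:slice}
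\widehat{I^0f}(y,\xi)=\int_{\Rn}e^{-\I\ip{x}{y}}f(x)\,dx=\widehat f(y).
\end{equation}

\begin{definition}
For $p\in\mathbb Z$, let $\Hc^p$ be the space of smooth functions $\psi$ on $\Rn\times(\Rn\setminus\{0\})$ such that
\[
\dd\psi=0,\qquad \psi(x,t\xi)=\frac{t^p}{|t|}\,\psi(x,\xi)\quad(t\neq0),
\]
and $\psi$ and all its partial derivatives decay rapidly on $\tn$. Equivalently, $\psi=|\xi|^{p-1}\vf\circ\pi$, where $\vf\in\Sc(\tn)$ and $\vf(x,-\xi)=(-1)^p\vf(x,\xi)$.
\end{definition}

We have $J^0\Sc(S^p)\subset\Hc^p$. Since $J_{ij}$ commutes with $\dd$, we also have $J_{ij}\Hc^p\subset\Hc^{p-1}$.

\section{Decomposition result}\label{sec:dec}

Following \cite{MS}, a field $g$ is called $k$-solenoidal if $\delta^kg=0$, and a field $\dd^kv$ is called $k$-potential. The next statement is the decomposition theorem of \cite{MS}, with one more power of decay. As in that paper, we project orthogonally on the Fourier side.

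\begin{theorem}\label{th:dec}
Let $f\in\Sc(S^m)$ and $1\le k\le\min\{m,n-1\}$. There are unique smooth symmetric tensor fields $g$ and $v$, of ranks $m$ and $m-k$, which tend to zero at infinity and satisfy $f=g+\dd^kv$ and $\delta^kg=0$. Moreover,
\[
|g(x)|\le C(1+|x|)^{-n},\qquad|\dd^\ell v(x)|\le C(1+|x|)^{k-\ell-n}\quad(0\le\ell\le k).
\]
\end{theorem}

\begin{proof}
The symbol $A(y)$ of $\dd^k$ is multiplication by $(\I\ip{y}{\xi})^k$, which is injective for $y\ne0$. The symbol of $\delta^k$ is $(-1)^kA(y)^*$. Define $\widehat v=(A^*A)^{-1}A^*\widehat f$ and $g=f-\dd^kv$. The multiplier is smooth for $y\neq 0$ and homogeneous of degree $-k>-n$. So every $y^\alpha\widehat v$ is integrable, and $v$ is smooth with bounded derivatives. Also $A^*\widehat g=0$, that is, $\delta^kg=0$.

Let $|\alpha|\le k$, $\mu=k-|\alpha|$ and $a=y^\alpha\widehat v$, so that $|\PD^\beta a(y)|\le C_\beta|y|^{-\mu-|\beta|}$. Take a smooth cutoff $\chi$ equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For $R=|x|\ge1$, split the inverse Fourier integral of $a$ using $\chi(Ry)$, and integrate the outer part by parts $n+1$ times in the direction of $x$. This gives
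\[
|\PD^\alpha v(x)|\le C\int_{|y|\le2/R}|y|^{-\mu}\,dy+CR^{-n-1}\int_{|y|\ge1/R}|y|^{-\mu-n-1}\,dy\le C'R^{\mu-n},
\]
and both estimates follow.

For uniqueness, let $f=0$. Then $\delta^k\dd^kv=0$, so $A^*A\widehat v=0$ and the distribution $\widehat v$ is supported at the origin. Thus $v$ is a polynomial tending to zero. Hence $v=0$ and $g=0$.
\end{proof}

\section{Kernel description and injectivity of $\Ic^k$}\label{sec:ker}

In this section $n\ge2$ and $m,k\ge0$ are arbitrary.

\begin{theorem}[Kernel of $\Ic^k$]\label{th:kernel}
For $f\in\Sc(S^m)$ the following are equivalent:
\begin{enumerate}
\item $\Ic^kf=0$;
\item $f=\dd^{k+1}v$ for some $v\in\Sc(S^{m-k-1})$;
\item $f=\dd^{k+1}v$ for a smooth symmetric $(m-k-1)$-tensor field $v$ such that $\dd^\ell v\to0$ as $|x|\to\infty$ for $0\le\ell\le k$.
\end{enumerate}
\end{theorem}

The essential case is $k=0$, and it is the only one needed in Section \ref{sec:range}.

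\begin{lemma}\label{lem:kernel}
If $f\in\Sc(S^m)$ and $J^0f=0$, then $f=\dd v$ for some $v\in\Sc(S^{m-1})$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $f=0$ by \eqref{eq:slice}, since every $y$ is orthogonal to some unit vector. Let $m\ge1$. By \eqref{eq:commute} we have $J^0J_{ij}f=0$, so by induction $J_{ij}f=\dd h_{ij}$ with $h_{ij}\in\Sc(S^{m-2})$. Now \eqref{eq:Euler} reads
\[
m\,\PD_if=\dd\big(\xi^jh_{ij}+\PD_{\xi^i}f\big).
\]
Thus $Df=\dd W$ with $W\in\Omega^1(S^{m-1})$. Since $\dd DW=D^2f=0$ and $\dd$ is injective, $W$ is closed. Lemma \ref{lem:Poincare} gives $W=Dv$ with $v\in\Sc(S^{m-1})$. Then $D(f-\dd v)=0$, and so $f=\dd v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
Assume (1). Then $J^0f=0$ by \eqref{eq:JI}, so $f=\dd w$ with $w\in\Sc(S^{m-1})$. If $k\ge1$, then $\Ic^{k-1}w=0$ by \eqref{eq:commute}. Hence (2) follows by induction on $k$. Clearly (2) implies (3).

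Assume (3), fix $(x,\xi)\in\tn$ and put $u(t)=v(x+t\xi,\xi)$. The derivative $u^{(k+1)}(t)=f(x+t\xi,\xi)$ decays rapidly, and the lower derivatives tend to zero. Integrating from $\pm\infty$ shows that they decay rapidly too. Integration by parts now gives $I^qf(x,\xi)=\int t^qu^{(k+1)}(t)\,dt=0$ for $q\le k$.
\end{proof}

\begin{theorem}[Injectivity of $\Ic^k$]\label{th:inj}
If $f\in\Sc(S^m)$ satisfies $\delta^{k+1}f=0$ and $\Ic^kf=0$, then $f=0$.
\end{theorem}

\begin{proof}
Write $f=\dd^{k+1}v$ with $v$ Schwartz. Then $\|f\|_{L^2}^2=(-1)^{k+1}(v,\delta^{k+1}f)_{L^2}=0$.
\end{proof}

\section{Range characterization}\label{sec:range}

We come to the main theorem. For $1\le k\le m$ it is the range theorem of \cite{MS}, and for $k=0$ it is that of \cite{Sh}.

\begin{theorem}\label{th:range}
Let $n\ge3$ and $m,k\ge0$. Given $(\vf^0,\dots,\vf^k)\in(\Sc(\tn))^{k+1}$, define functions on $\Rn\times(\Rn\setminus\{0\})$ by
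\begin{equation}\label{eq:psi}
\psi^\ell=|\xi|^{m-2\ell-1}\sum_{r=0}^\ell(-1)^{\ell-r}\binom{\ell}{r}|\xi|^r\ip{x}{\xi}^{\ell-r}\,\vf^r\circ\pi,\qquad0\le\ell\le k .
\end{equation}
Then $(\vf^0,\dots,\vf^k)=\Ic^kf$ for some $f\in\Sc(S^m)$ if and only if
\begin{enumerate}
\item $\vf^\ell(x,-\xi)=(-1)^{m-\ell}\vf^\ell(x,\xi)$ for $0\le\ell\le k$, and
\item $J_{i_1j_1}\cdots J_{i_{m+1}j_{m+1}}\psi^k=0$ for all $1\le i_1,j_1,\dots,i_{m+1},j_{m+1}\le n$.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas for the proof of Theorem \ref{th:range}}
The first lemma is the classical scalar case.

\begin{lemma}\label{lem:scalar}
Let $n\ge3$. If $\psi\in\Hc^0$ and $J_{ij}\psi=0$ for all $i,j$, then $\psi=J^0g$ for some $g\in\Sc(\Rn)$.
\end{lemma}

\begin{proof}
Write $\psi=|\xi|^{-1}\vf\circ\pi$. By \eqref{eq:slice} it suffices to find $G\in\Sc(\Rn)$ with $\widehat\vf(y,\xi)=G(y)$ on $\tn$, and to take $\widehat g=G$.

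Fix $y\neq0$. Let $\xi,\eta$ be orthonormal vectors in $y^\perp$, and put $\xi_s=\xi+s\eta$. The orthogonal projection $\xi^\perp\to\xi_s^\perp$ has Jacobian $1/|\xi_s|$ and does not change $\ip{x}{y}$. Hence
\[
\widehat\vf\big(y,\xi_s/|\xi_s|\big)=\int_{\xi^\perp}e^{-\I\ip{x}{y}}\psi(x,\xi_s)\,dx .
\]
The integrand and its derivatives decay rapidly, uniformly for $|s|\le1$. So the derivative at $s=0$ is
\[
c=\int_{\xi^\perp}e^{-\I\ip{x}{y}}\ip{\eta}{\PD_\xi}\psi(x,\xi)\,dx .
\]
John's equations give $\ip{y}{\PD_x}\ip{\eta}{\PD_\xi}\psi=\ip{\eta}{\PD_x}\ip{y}{\PD_\xi}\psi$. Multiply by $e^{-\I\ip{x}{y}}$ and integrate by parts over $\xi^\perp$, which contains $y$ and $\eta$. The left side becomes $\I|y|^2c$, and the right side vanishes because $\ip{\eta}{y}=0$. Thus $c=0$. The unit sphere of $y^\perp$ is connected since $n\ge3$, so $\widehat\vf(y,\cdot)$ takes a constant value $G(y)$ on it. The function $G$ is smooth on $\Rn\setminus\{0\}$, because a unit vector $\xi\perp y$ can locally be chosen to depend smoothly on $y$.

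Now let $y\neq0$ and let $\eta$ be any unit vector. Since $n\ge3$, some unit vector $\xi$ is orthogonal to both. For small $t$ we have $G(y+t\eta)=\widehat\vf(y+t\eta,\xi)$. As $\widehat\vf\in\Sc(\tn)$, it follows that
\[
|\ip{\eta}{\PD_y}^rG(y)|\le C_{r,M}(1+|y|)^{-M}\qquad\text{for all } r,M\ge 0,
\]
with constants independent of $y$ and $\eta$. By polarization, every partial derivative of $G$ satisfies such bounds. In particular, each of them has bounded gradient on $\Rn\setminus\{0\}$, so it is Lipschitz there and extends continuously to the origin. Thus $G$ extends to a Schwartz function, and $\widehat\vf(0,\xi)=G(0)$ by continuity.
\end{proof}

In the second lemma no relation between $p$ and $N$ is assumed. For $p<0$ all tensor fields in its statement and proof are zero, and the conclusion is $\psi=0$.

\begin{lemma}\label{lem:main}
Let $n\ge3$, $p\in\mathbb Z$ and $N\ge0$. If $\psi\in\Hc^p$ is annihilated by every product of $N$ John operators, then $\psi=J^0g$ for some $g\in\Sc(S^p)$.
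\end{lemma}

\begin{proof}
We use induction on $N$, for all $p$ at once. For $N=0$ the hypothesis says that $\psi=0$. Let $N\ge1$. The induction hypothesis applies to $J_{ij}\psi\in\Hc^{p-1}$ and gives
\[
J_{ij}\psi=J^0h_{ij},\qquad h_{ij}\in\Sc(S^{p-1}).
\]
If $p=0$, then $h_{ij}=0$ and Lemma \ref{lem:scalar} finishes the proof.

Let $p\ne0$. Since $\dd\psi=0$, identity \eqref{eq:Euler} with $\lambda=p-1$ gives $p\,\PD_i\psi=J^0(\xi^jh_{ij})$. Thus
\[
D\psi=J^0F\qquad\text{for some }F\in\Omega^1(S^p).
\]
We now make $F$ closed without changing $J^0F$. Since $J^0DF=D^2\psi=0$, Lemma \ref{lem:kernel}, applied to each coefficient, gives $DF=\dd V$ with $V\in\Omega^2(S^{p-1})$. Since $\dd DV=D^2F=0$ and $\dd$ is injective, $V$ is closed. As $2<n$, Lemma \ref{lem:Poincare} gives $V=DW$ with $W\in\Omega^1(S^{p-1})$.

The form $F-\dd W$ is therefore closed, and by Lemma \ref{lem:Poincare} it equals $Dg$ for some $g\in\Sc(S^p)$. By \eqref{eq:commute},
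\[
D(\psi-J^0g)=J^0F-J^0(F-\dd W)=0 .
\]
So $\psi-J^0g\in\Hc^p$ does not depend on $x$. It decays on $\tn$, and hence it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{th:range}}
\textbf{Proof of necessity.}
Let $\vf^\ell=I^\ell f$ with $f\in\Sc(S^m)$. The substitution $t\mapsto-t$ in \eqref{eq:I} gives (1). By \eqref{eq:JI} we have $\psi^k=J^kf$. Each John operator commutes with $J^k$ and lowers the rank of a field by one, so (2) holds.

\medskip
\noindent\textbf{Proof of sufficiency.}
The tuples satisfying (1) and (2) form a vector space, which contains the range of $\Ic^k$. Take such a tuple, and suppose that $\vf^r=0$ for all $r<\ell$, where $0\le\ell\le k$. We will find $f_\ell\in\Sc(S^m)$ with $I^rf_\ell=\vf^r$ for all $r\le\ell$. This suffices: subtracting $\Ic^kf_\ell$ successively for $\ell=0,1,\dots,k$ reduces any tuple in the space to zero, so that tuple equals $\Ic^k(f_0+\dots+f_k)$.

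Since $\dd\ip{x}{\xi}=|\xi|^2$ and $\dd(\vf^r\circ\pi)=0$, formula \eqref{eq:psi} gives
\begin{equation}\label{eq:ladder}
\dd\psi^q=-q\,\psi^{q-1},\qquad1\le q\le k .
\end{equation}
Hence $\psi^\ell$ is a constant multiple of $\dd^{k-\ell}\psi^k$. As $\dd$ commutes with the John operators, (2) shows that every product of $m+1$ of them annihilates $\psi^\ell$.

Only the term $r=\ell$ survives in \eqref{eq:psi}, so $\psi^\ell=|\xi|^{m-\ell-1}\vf^\ell\circ\pi$. By (1) this function belongs to $\Hc^{m-\ell}$. Lemma \ref{lem:main} provides $g\in\Sc(S^{m-\ell})$ with $I^0g=\vf^\ell$. Put
\[
f_\ell=\frac{(-1)^\ell}{\ell!}\,\dd^\ell g\in\Sc(S^m).
\]
By \eqref{eq:commute}, $I^rf_\ell=0$ for $r<\ell$ and $I^\ell f_\ell=I^0g=\vf^\ell$, as required. \qed

\begin{remark}
The value $m+1$ played no role in the proof of sufficiency. So Theorem \ref{th:range} remains true if (2) is replaced by the weaker condition that, for some $N$, every product of $N$ John operators annihilates $\psi^k$.
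\end{remark}

\end{document}
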